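\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Mp}{{\rm Mp}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\N}{{\rm N}}
\newcommand{\vol}{{\rm vol}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dF}{\dot F}
\newcommand{\dE}{\dot E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{propa}{Proposition A}
\newtheorem*{propb}{Proposition B}
\newtheorem*{propc}{Proposition C}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Cyclic base change lifting for metaplectic groups}
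\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a cyclic extension of $p$-adic fields. We prove that each tempered $L$-packet of the metaplectic group $\Mp(2n)$ over $F$ has a base change to $E$ in the sense of Shintani. Up to a factor given by the Weil representation, its stable character is a sum of the twisted characters of all the Galois invariant members of a packet over $E$. There is no condition on $n$, on $p$, or on the degree. When the degree is odd, the identity holds for individual representations. It then gives a bijection between the genuine discrete series over $F$ and the invariant genuine discrete series over $E$. In odd degree we also prove Shintani's identity for the Weil representation itself, and we describe the invariant representations in the generic part of the discrete spectrum over a number field.
\end{abstract}

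\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field, $\psi$ a nontrivial character of $F$, and $W$ a symplectic space of dimension $2n$ over $F$. Put $G=\Sp(W)$. Let $\Mp(W)$ be the central extension of $G(F)$ by the unit circle on which the Weil representation $\omega=\omega_\psi$ is defined. Its commutator subgroup $\Mp^{(2)}(W)$ is the metaplectic double cover. All representations are taken to be genuine, so the two groups have the same representations.

Let $E$ be a cyclic extension of $F$ of degree $d$, and $\sigma$ a generator of $\Gal(E/F)$. Let $W'$ be $W\otimes E$, made into a symplectic space over $F$ by means of the trace. Both $G(E)$ and $\sigma$ act on $W'$ by isometries. Pulling back $\Mp(W')$, we obtain central extensions $\tilde G'$ of $G(E)$ and $\tilde G^+$ of $G(E)\rtimes\la\sigma\ra$. The first is the metaplectic group over $E$ for the character $\psi\circ\tr_{E/F}$.

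An irreducible representation $\pi'$ of $\tilde G'$ is {\bf invariant} if it is equivalent to its conjugate by $\sigma$. It then extends to a representation $\pi'^+$ of $\tilde G^+$. Its {\bf twisted character} $\Theta^+_{\pi'}$ is the character of $\pi'^+$ on the inverse image $\tilde Y$ of the coset $Y=G(E)\sigma$. It is determined up to a $d$-th root of unity.

The problem of base change is to express twisted characters over $E$ by characters over $F$. For $\GL(2)$ it was solved by Langlands \cite{La}, after Saito and Shintani. For $\GL(n)$ it was solved by Arthur and Clozel \cite{AC}; see also \cite{BH}. Clozel \cite{Cl1} treated real reductive groups, and Labesse \cite{Lab} obtained global results for general reductive groups under local conditions. Chan and Flicker \cite{CF} proved the local identities for ${\rm U}(3)$ when $d$ and $p$ are odd. All of these groups are linear. Over a finite field, where the metaplectic cover splits, Henniart and Wang \cite{HW} proved that Weil representations satisfy Shintani's identity.

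For the $p$-adic group $\Mp(W)$, Gan and Savin \cite{GS} gave a local Langlands correspondence. Li \cite{Li1} developed the ordinary theory of endoscopy, following Adams \cite{Ad} in the real case, and Luo \cite{Luo} proved its character identities. One can therefore restrict a parameter from $F$ to $E$ and ask whether the two packets satisfy an identity of Shintani's kind. We know of no earlier answer, even for $n=1$. We show here that they always do.

An element $y=\delta\sigma$ of $Y$ is {\bf regular} if $y^d=\delta\,\sigma(\delta)\cdots\sigma^{d-1}(\delta)\in G(E)$ has distinct eigenvalues. The characteristic polynomial $P_y$ of $y^d$ has coefficients in $F$. The character $\Theta_\omega$ of the Weil representation of $\Mp(W')$ does not vanish at a lift $\tilde y$ of a regular $y$. Put $e=\Theta_\omega/|\Theta_\omega|$, and use the same letter for the corresponding function on $\Mp(W)$. The {\bf normalized characters}
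\[
\chi^+_{\pi'}(y)=\Theta^+_{\pi'}(\tilde y)/e(\tilde y),\qquad
\chi_\pi(\gamma)=\Theta_\pi(\tilde\gamma)/e(\tilde\gamma)
\]
do not depend on the lifts. Identities between characters are always meant as identities of distributions on the regular set.

The packet with parameter $\phi$ consists of representations $\pi(\phi,\eta)$, where $\eta$ is a character of the component group $S_\phi$. Let $z\in S_\phi$ be the image of $-1$. By \cite{Luo}, for tempered $\phi$ the sum
\[
\Xi_\phi(P_\gamma)=\sum_\eta\eta(z)\,\chi_{\pi(\phi,\eta)}(\gamma)
\]
depends only on the characteristic polynomial $P_\gamma$ of $\gamma$. Let $\phi'$ be the restriction of $\phi$ to $E$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $E/F$ be any cyclic extension of $p$-adic fields, and $\phi$ a tempered parameter for $\Mp(W)$. There are roots of unity $a(\pi')$ such that, on the regular set of $Y$,
\[
\sum_{\pi'}a(\pi')\,\chi^+_{\pi'}(y)=\Xi_\phi(P_y).
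\]
The sum is over all invariant members $\pi'$ of the packet with parameter $\phi'$.
\end{theorem}

\begin{remark}
(i) The known results which we use are stated in Appendix \ref{app:known}. Some of them rest on Arthur's classification \cite{Ar} and on its extension to nonsplit odd orthogonal groups \cite{Is}. The hypotheses left open in \cite{Ar} have been removed in the preprints \cite{AGIKMS} and \cite{HD}.

(ii) The numbers $a(\pi')$ may be absorbed into the intertwining operators. For even $d$ we do not compute the twisted character of each member separately.
\end{remark}

\subsection*{Summary of Results in Odd Degree}
Suppose that $d$ is odd. For regular $y$, the element $y^d$ is then conjugate in $G(E)$ to an element $\N y$ of $G(F)$, unique up to conjugacy in $G(F)$. Let $j:S_\phi\to S_{\phi'}$ be the natural map.

\begin{propa}
Let $\phi$ be tempered. For suitable extensions to $\tilde G^+$,
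\[
\sum_{\eta'}\chi^+_{\pi(\phi',\eta')}(y)=\chi_{\pi(\phi,\eta)}(\N y),
\]
where $\eta'$ runs over the $\sigma$-invariant characters of $S_{\phi'}$ with $\eta'\circ j=\eta$. If $\phi$ is discrete, the sum has one term. This gives a bijection from the discrete series of $\Mp(W)$ onto the invariant discrete series of $\tilde G'$. Every invariant tempered representation of $\tilde G'$ is the only term of some such sum.
{\rm (See Proposition \ref{prop:odd}.)}
\end{propa}

The norm lifts to the double covers. By the next result, Proposition A also holds for the characters $\Theta$ themselves, with no transfer factor.

\begin{propb}
For $\tilde y\in\Mp^{(2)}(W')$ above a regular element of $Y$, we have $\Theta_\omega(\tilde y)=\Theta_\omega(\N\tilde y)$.
{\rm (See Proposition \ref{prop:weil}.)}
\end{propb}

\begin{propc}
For a cyclic extension of number fields of odd degree, each discrete automorphic representation of $\Mp(2n)$ with generic parameter has an invariant discrete lift. Each invariant discrete representation with generic parameter is the lift of exactly one discrete representation.
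{\rm (See Proposition \ref{prop:global}.)}
\end{propc}

The first assertion of Proposition C is false in degree two.

We use only the simple trace formula, as in \cite[Chap.~1]{AC}. The matching of unit elements is an argument of Kottwitz \cite{Ko}, to which we add a comparison of Gauss sums. Three devices come from \cite{CF}. One is the Galois invariance of the theta correspondence. Another is the uniqueness of a self-dual descent in odd degree. The third determines an unknown local constant by repeating the same local data at $m$ places and letting $m$ vary.

A particular difficulty arises in even degree. A stable test function at a split place sees two members of a packet, and the two resulting terms of the twisted trace formula might cancel. We put the stable function at an inert place instead. There the multiplicity formula keeps only one of the two terms.

\section{Orbital Integrals}

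\subsection{Definitions and Notations}
In this section $F$ is $p$-adic or real; in \S\ref{sec:classes} it may also be a number field. We allow $E$ to be a cyclic Galois algebra over $F$. If $F=\mathbb R$, we assume that $E=\mathbb R^d$. Objects attached to $E$ carry a prime. The case $E=F$ gives the corresponding objects for $\Mp(W)$. Labels such as (W1) and (L1) refer to Appendix \ref{app:known}.

Let $\cP$ be the variety of monic polynomials $P$ of degree $2n$, with distinct roots, such that $X^{2n}P(1/X)=P(X)$. Such a polynomial does not vanish at $\pm1$. For $P\in\cP(F)$ put $K=F[X]/(P)$. Let $x\mapsto\bar x$ be the involution of $K$ with $\bar X=X^{-1}$, and $K_0$ its fixed algebra. Let $T_P$ be the torus defined by $x\bar x=1$, and put
\[
H(P)=K_0^\times/\N_{K/K_0}K^\times .
\]
We call $P$ {\bf elliptic} if $T_P$ is anisotropic, that is, if the involution preserves each simple factor of $K$.

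Let $\cC'(P)$ be the set of $G(E)$-conjugacy classes of $y\in Y$ with $P_y=P$. Let $\cC(P)$ be the corresponding set for $G(F)$.

\subsection{Conjugacy Classes and Norms}\label{sec:classes}

\begin{lemma}\label{lem:classes}
{\rm (i)} The set $\cC'(P)$ is nonempty if and only if $X$ is a norm from $K\otimes E$ to $K$. It is then a principal homogeneous space under $H(P)$, and the centralizer of each of its elements is $T_P(F)$.

{\rm (ii)} Let $d$ be odd. For $y\in\cC'(P)$ there is a unique $\N y\in\cC(P)$ which is conjugate to $y^d$ in $G(E)$. If $\cC'(P)$ is nonempty, then $\N:\cC'(P)\to\cC(P)$ is bijective.

These constructions commute with extension of $F$.
\end{lemma}

\begin{proof}
Let $X$ act on $W\otimes E$ as $y^d$. This makes $W\otimes E$ a free module of rank one over $K\otimes E$. Choose a generator. The $E$-valued symplectic form becomes $\tr_{K\otimes E/E}(c\,x\bar x')$, with $\bar c=-c$, and $y$ becomes $x\mapsto u\,\sigma(x)$. The units $u$ and $c$ satisfy
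\begin{equation}\label{eq:uc}
\N_{E/F}\,u=X,\qquad u\bar u=\sigma(c)/c .
\end{equation}
Every such pair occurs, since symplectic spaces of equal rank are isomorphic. A change of generator replaces $(u,c)$ by $(u\sigma(x)/x,\ c\,x\bar x)$.

Suppose that the first equation in \eqref{eq:uc} has a solution. By Hilbert's Theorem 90 all its solutions are equivalent. So we may fix $u$, and then only $x\in K^\times$ is allowed. Write $c=(X-X^{-1})c_1$, with $c_1\in(K_0\otimes E)^\times$. Since $u\bar u$ has norm $X\bar X=1$, the equation $\sigma(c_1)/c_1=u\bar u$ has a solution, unique up to $K_0^\times$. This proves (i).

The $G(E)$-class of $y^d$ is given by $c_1$ modulo norms from $K\otimes E$. Modulo these norms we have $\sigma(c_1)\equiv c_1$ and $c_1^2\equiv1$. Hence $\N_{E/F}c_1\equiv c_1^d\equiv c_1$ for odd $d$. We let $\N y$ be the class given by $\N_{E/F}c_1\in K_0^\times$. If $a\in K_0^\times$ is a norm from $K\otimes E$ to $K_0\otimes E$, then $a^d$ is a norm from $K$, and so is $a$. Thus $\N y$ is unique. The map $\N$ commutes with the action of $H(P)$, so it is bijective.
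\end{proof}

\subsection{Matching Functions}
A test function $f'$ on $\tilde Y$ is smooth, has compact support, and satisfies $f'(t\tilde y)=t^{-1}f'(\tilde y)$ for $t$ in the circle. Thus $f'e$ is a function on the regular set of $Y$. Put
\[
O(y,f')=\int_{T_P(F)\backslash G(E)}(f'e)(x^{-1}yx)\,dx,\qquad y\in\cC'(P).
\]
We use the same measure on $T_P(F)$ for all $E$. For $p$-adic $F$ it gives volume one to the maximal compact subgroup.

\begin{lemma}\label{lem:weyl}
{\rm (i)} There is a measure $\mu$ on $\cP(F)$, independent of $E$, such that
\[
\int_Y(f'e)(y)\chi(y)\,dy=\int_{\cP(F)}\sum_{y\in\cC'(P)}O(y,f')\chi(y)\,d\mu(P)
\]
for $f'$ with regular support and for continuous class functions $\chi$ on the regular set.

{\rm (ii)} Let $F$ be $p$-adic. The union $\cC'$ of the sets $\cC'(P)$ is a finite covering of an open and closed subset of $\cP(F)$, and this subset contains all elliptic $P$. Each locally constant function of compact support on $\cC'$ equals $O(\cdot,f')$ for some $f'$ supported on the classes where that function is nonzero.
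\end{lemma}

\begin{proof}
Over an algebraic closure, $Y$ is $G^d$. The product $(g_1,\dots,g_d)\mapsto g_1\cdots g_d$ identifies it with $G\times G^{d-1}$. This identification respects invariant volume forms, and it takes orbits to products of a conjugacy class with $G^{d-1}$. Hence $y\mapsto P_y$ is smooth on the regular set, and its Jacobian is the same as for $E=F$. Integration along the fibres gives (i).

The smoothness shows that $\cC'\to\cP(F)$ is a local homeomorphism, and it gives the last assertion of (ii). The algebra $K$ with its involution is locally constant in $P$, and norm groups are open. So $|\cC'(P)|$ is locally constant, and the map is a covering of its image. If $P$ is elliptic, then $X$ has norm $1$ over $F$ in each simple factor of $K$. By local class field theory it is a norm from $K\otimes E$.
\end{proof}

We say that $f'$ and a test function $f$ on $\Mp(W)$ {\bf match} if, for all $P$,
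\[
\sum_{y\in\cC'(P)}O(y,f')=\sum_{\gamma\in\cC(P)}O(\gamma,f).
\]
For odd $d$, they {\bf match strongly} if $O(y,f')=O(\N y,f)$ for all regular $y$, and $O(\gamma,f)=0$ when $\cC'(P_\gamma)$ is empty. The map $\N$ is continuous, because nearby regular elements of $G(E)$ with the same polynomial are conjugate. So Lemma \ref{lem:weyl} shows that, over a $p$-adic field, each $f'$ with regular support is matched by some $f$ with regular support. For odd $d$ it is matched strongly.

\begin{lemma}\label{lem:split}
Let $E=F^d$, so that the Weil representation of $\Mp(W')$ is realized on $\omega^{\otimes d}$. Let $\tilde\sigma$ be the operator $v_1\otimes\dots\otimes v_d\mapsto v_2\otimes\dots\otimes v_d\otimes v_1$. On the regular set,
\[
\Theta_\omega\big((\tilde g_1\otimes\dots\otimes\tilde g_d)\tilde\sigma\big)=\Theta_\omega(\tilde g_1\cdots\tilde g_d).
\]
The function $f'=f_1\otimes\dots\otimes f_d$ matches $f=f_1*\dots*f_d$, strongly if $d$ is odd. The invariant representations are the $\pi'=\pi^{\otimes d}$. For the extension by $\tilde\sigma$, we have $\tr\pi'^+(f')=\tr\pi(f)$.
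\end{lemma}

\begin{proof}
Operators of trace class satisfy $\tr\big((A_1\otimes\dots\otimes A_d)\tilde\sigma\big)=\tr(A_1\cdots A_d)$. This gives the last assertion, and it computes the twisted character of $\omega^{\otimes d}$. On the regular set that twisted character is the restriction of $\Theta_\omega$. To see this, convolve with an approximate identity on $\Mp(W')$ and use the continuity in (W1). The matching follows from the change of variables in the proof of Lemma \ref{lem:weyl}.
\end{proof}

\subsection{Unit Elements}
Suppose that $F$ is $p$-adic with $p$ odd, that $E$ is unramified, and that $\psi$ has conductor $\cO_F$. Fix a self-dual lattice in $W$. Let $U\subset G(F)$ and $U'\subset G(E)$ be the corresponding compact subgroups, each of volume one. By (W3), the groups $U$ and $U'\rtimes\la\sigma\ra$ have canonical lifts $s$. Let $f^0$ be the test function which is supported above $U$ and equal to $1$ on $s(U)$. Define $f'^0$ in the same way, using $U'\sigma$. Call a class {\bf integral} if it meets $U$ (resp.\ $U'\sigma$).

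\begin{proposition}\label{prop:unit}
There is a bijection $y\mapsto\gamma$ between the integral classes in $\cC'(P)$ and those in $\cC(P)$, with the following properties.

{\rm (i)} There is a $T_P(F)$-equivariant bijection $\Lambda'\mapsto\Lambda$ between the self-dual $\cO_E$-lattices stable under $y$ and the self-dual $\cO_F$-lattices stable under $\gamma$. It satisfies
$\Theta_\omega(s_{\Lambda'}(y))=\Theta_\omega(s_\Lambda(\gamma))$.

{\rm (ii)} If $d$ is odd, then $\gamma=\N y$.

Consequently $f'^0$ and $f^0$ match, strongly if $d$ is odd.
\end{proposition}

\begin{proof}
Let $L$ be the completed maximal unramified extension of $F$, with Frobenius $\Fr$. The space $W'\otimes_FL$ is an orthogonal sum of $d$ subspaces, indexed by the $F$-homomorphisms $E\to L$. The commuting operators $y$ and $\Fr$ permute these subspaces, and $y$ does so transitively. Fix one subspace $V$, and an integer $k$ such that $\Phi=\Fr\circ y^k$ preserves $V$. Only the class of $k$ modulo $d$ is prescribed, and it does not depend on $y$. If $d$ is odd, we take $k$ even. The action of $\mathbb Z^2$ on $W'\otimes L$ through $\Fr$ and $y$ is induced from the action of $\Phi$ and $y^d$ on $V$.

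If $y$ is integral, then $\Phi$ preserves a self-dual lattice in $V$. By Lang's theorem, $V=V^\Phi\otimes L$, where $V^\Phi$ is a symplectic $F$-space isomorphic to $W$. Let $\gamma$ be the restriction of $y^d$ to $V^\Phi$. Conversely, given an integral $\gamma$, induce $W\otimes L$ to $\mathbb Z^2$ and take the invariants of $\Fr$. The two constructions are inverse to each other. Both sets of lattices in (i) are identified with the set of self-dual $\cO_L$-lattices in $V$ which are stable under $\Phi$ and $y^d$.

By (W3), $\Theta_\omega(s_{\Lambda'}(y))$ is the sum of $\psi(\frac12\la yw,w\ra)$ over the $y$-fixed elements $w$ of $W'/\Lambda'$. These are the elements of $(W'/\Lambda')\otimes\cO_L$ fixed by $\mathbb Z^2$. Projection to $V$ identifies them with the $\gamma$-fixed elements $v$ of $W/\Lambda$. The class of $\la yw,w\ra$ in $L/\cO_L$ may be computed from any representative of $w$ in $W'\otimes L$. Take $w=v+yv+\dots+y^{d-1}v$. Then
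\[
\la yw,w\ra=\la\gamma v,v\ra+\sum_{i=1}^{d-1}\la y^iv,y^iv\ra=\la\gamma v,v\ra .
\]
So the two Gauss sums agree term by term. This proves (i).

Let $d$ be odd. Let $E_1\subset L$ be the simple factor of $E$ which corresponds to $V$, and $d_1$ its degree. The operator $\Fr^{d_1}$ preserves $V$, so $d$ divides $kd_1$. Since $k$ is even, $kd_1/d=2b$ is even. On $V$ we have $\Phi^{d_1}=\Fr^{d_1}\gamma^{2b}$.

The element $X$ is a unit of $\cO_K$. Lang's theorem gives $x\in(\cO_K\otimes\cO_L)^\times$ with $\Fr^{d_1}(x)=xX^b$. Then $t=x/\bar x$ lies in $T_P(L)$ and satisfies $\Fr^{d_1}(t)=tX^{2b}$. So $t$ is an isometry from the fixed space $V^\Phi\otimes E_1$ of $\Phi^{d_1}$ onto the fixed space $W\otimes E_1$ of $\Fr^{d_1}$, and it commutes with $y^d$. Hence $y^d$ and $\gamma$ are conjugate in $G(E_1)$. Applying powers of $y$, we get the same conclusion for the other factors of $E$. This proves (ii).

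Finally, $O(y,f'^0)$ is the sum of $e(s_{\Lambda'}(y))/\vol({\rm Stab}\,\Lambda')$ over the $T_P(F)$-orbits of lattices $\Lambda'$ in (i). The same holds for $O(\gamma,f^0)$.
\end{proof}

\subsection{Parabolically Induced Representations}
Let $F$ be $p$-adic. Write $W=Z\oplus W_0\oplus Z^*$, with $Z$ isotropic of dimension $k$. By (W2), the corresponding Levi subgroup of $\Mp(W)$ is $\GL(k,F)\times\Mp(W_0)$. Let $I(\tau,\pi_0)$ denote normalized induction from it. We extend it linearly to combinations of representations.

Let $\tau$ be a tempered representation of $\GL(k,F)$; if $E$ is not a field, let $k=1$. Let $\tau'$ be its base change, with the action of $\sigma$ for which Shintani's identity holds \cite[Chap.~1, Thm.~6.2]{AC}.

\begin{lemma}\label{lem:induced}
Let $\pi_0$ and $\pi_0'^+$ be linear combinations of irreducible representations of the groups attached to $W_0$. Suppose that $\chi^+_{\pi'_0}(y)=\chi_{\pi_0}(\gamma)$ whenever $P_y=P_\gamma$ {\rm(}resp.\ that $d$ is odd, and that this holds whenever $\gamma=\N y${\rm)}. Then the same relation holds between $I(\tau',\pi_0')$, with the induced action of $\sigma$, and $I(\tau,\pi_0)$.
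\end{lemma}

\begin{proof}
The cover splits canonically over unipotent radicals. So the usual descent to the Levi subgroup expresses the character of the induced representation at $y$ as a sum over the $y$-stable isotropic $E$-subspaces of rank $k$.

In the model \eqref{eq:uc}, the $y$-stable subspaces are the $\sigma$-stable ideals of $K\otimes E$. Thus the subspaces in question are the kernels of $Q(y^d)$, where $Q\in F[X]$ is a monic factor of $P=P_y$ of degree $k$ which is prime to its reciprocal. Let $y_Q$ be the component of $y$ in the smaller symplectic group. By (W2) and Shintani's identity for $\tau$, the normalized character is
\begin{equation}\label{eq:induced}
\sum_QJ(Q,P)\,\Theta_\tau(Q)\,\chi^+_{\pi_0'}(y_Q).
\end{equation}
Here $\Theta_\tau(Q)$ is the value at an element with polynomial $Q$. The factor $J$ is $|\det(1-{\rm Ad}\,y)|_F^{-1/2}$, taken on the Lie algebra of $G(E)$ modulo that of the Levi subgroup. Splitting $E$ shows that $J$ depends only on $Q$ and $P$, and not on $E$.

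Now compare \eqref{eq:induced} with the same formula for $E=F$. In odd degree, the uniqueness in Lemma \ref{lem:classes} gives $\N(y_Q)=(\N y)_Q$.
\end{proof}

\section{Global Case}

\subsection{Global Construction}
From now on $E/F$ is a cyclic extension of $p$-adic fields. Global objects carry a dot.

\begin{lemma}\label{lem:fields}
For each $m\ge0$ there is a cyclic extension $\dE/\dF$ of totally real fields, of degree $d$, with $m+1$ places at which the completion is $E/F$.
\end{lemma}

\begin{proof}
Let $M\supset E$ be the splitting field of a separable polynomial over $\mathbb Q_p$. Approximate that polynomial by a rational one with only real roots. By Krasner's lemma, its splitting field is totally real and has $M$ as a completion. The fixed fields of $\Gal(M/E)$ and $\Gal(M/F)$ settle the case $m=0$. In general, compose these fields with a totally real extension of degree $m+1$ of the smaller one, in which the given place splits completely.
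\end{proof}

The Weil representation depends only on the square class of $\psi$. By weak approximation we may, and do, choose a global additive character which lies in that class at each of the $m+1$ places. A place of $\dF$ is called {\bf split} if it splits completely in $\dE$. The real places are split.

\begin{lemma}\label{lem:parameters}
Let discrete parameters of dimension $2k$ be given at finitely many finite places of $\dF$. Suppose that one of them is an irreducible representation of the Weil group. Then they are the components of a symplectic cuspidal representation $\dot\phi$ of $\GL(2k,\A_{\dF})$ which is unramified and tempered at all other finite places.
\end{lemma}

\begin{proof}
By (G2) there is a cuspidal representation of the split group $\SO(2k+1)$ with components in the given packets. It is unramified at the other finite places, and its real components are discrete series with very regular infinitesimal character.

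Let $\dot\phi$ be its Arthur parameter \cite[Thm.~1.5.2]{Ar}. A nontrivial $\SL(2)$-factor would force two entries of the infinitesimal character to differ by $1$. So $\dot\phi$ is generic, and it has the given components. It is cuspidal because one component is irreducible. It is regular algebraic and self-dual, so (G3) gives the temperedness.
\end{proof}

\subsection{Trace Formula}
The group $G(\dE)\rtimes\la\sigma\ra$ lifts canonically to the adelic group $\Mp(W')(\A_{\dF})$. So a test function $f'=\otimes f'_v$ on the adelic coset $\tilde Y$ acts on the genuine discrete spectrum over $\dE$. Let $J'(f')$ be its trace. Let $J(f)$ be the corresponding trace over $\dF$. Almost all components of $f'$ and $f$ are $f'^0_v$ and $f^0_v$.

\begin{lemma}\label{lem:tf}
Suppose that at a split place $v_1$ we have $f'_{v_1}=h^{\otimes d}$ and $f_{v_1}=h$, where $h$ is an idempotent supercuspidal matrix coefficient. Suppose that at another finite place $v_2$ both functions have regular elliptic support. Then $J'(f')=J(f)$ in each of the following cases.

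{\rm (I)} All components match, and $O(\cdot,f'_{v_2})$ and $O(\cdot,f_{v_2})$ depend only on the polynomial.

{\rm (II)} The degree $d$ is odd, and all components match strongly.
\end{lemma}

\begin{proof}
By the condition at $v_1$, the operator defined by $f'$ has image in the cusp forms. Its trace is the integral of its kernel over the diagonal. By the condition at $v_2$, only regular elliptic classes occur in the kernel. This is the simple trace formula; see \cite[Chap.~1, Lemma 2.5]{AC}, and \cite{FK} for covers. The convergence of the sum over classes depends only on $|f'|$, which is a function on the linear coset. Using the product formula (W4), we get
\[
J'(f')=\sum_{P\ {\rm elliptic}}\vol\big(T_P(\dF)\backslash T_P(\A_{\dF})\big)\sum_{y\in\cC'(P)}\ \prod_vO(y,f'_v).
\]
The same formula holds for $J(f)$. We compare the inner sums for fixed $P$.

If $\cC'(P)$ is empty, then Lemma \ref{lem:classes} and Hasse's norm theorem show that some local set $\cC'_v(P)$ is empty. In case (II) both inner sums then vanish. If $\cC'(P)$ is nonempty, they agree term by term under $\N$.

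Consider case (I). Let $t$ be the number of irreducible factors of $P$. Class field theory gives an exact sequence
\[
1\to H(P)\to\bigoplus_vH_v(P)\to\{\pm1\}^t\to1 .
\]
We may assume that $P$ is elliptic at $v_2$. Then $H_{v_2}(P)$ maps onto $\{\pm1\}^t$.

For almost all $v$ the ring $\cO_v[X]/(P)$ is \'etale over $\cO_v$. There is then exactly one integral class in $\cC_v(P)$, and its orbital integral is $1$. By Proposition \ref{prop:unit} the same holds in $\cC'_v(P)$. So, for $y\in\cC'(P)$, the product of the local orbital integrals is supported on the orbit of $y$ under $\bigoplus_vH_v(P)$. This product is invariant under $H_{v_2}(P)$. Hence it has the same sum over each of the $2^t$ orbits of $H(P)$, and
\[
\sum_{y\in\cC'(P)}\prod_vO(y,f'_v)=2^{-t}\prod_v\ \sum_{y_v\in\cC'_v(P)}O(y_v,f'_v).
\]
Both sides vanish if $\cC'(P)$ is empty. The same formula holds for $f$, and the two right-hand sides agree.
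\end{proof}

\subsection{Separation by Eigenvalues}
At nonsplit places we have matched only the unit elements. So we separate representations by the split places alone. The next lemma suffices for this; compare \cite{Ra}.

\begin{lemma}\label{lem:rigid}
Let $\Pi$ be a sum of distinct unitary cuspidal representations $\Pi_i$ of general linear groups over $\dE$, tempered almost everywhere. Let $\Pi^*$ be a sum of unitary discrete representations of general linear groups. If $\Pi$ and $\Pi^*$ agree at almost all places above split places, then $\Pi^*=\Pi$.
\end{lemma}

\begin{proof}
The Hecke eigenvalues of $\Pi^*$ at such a place all have absolute value one. So no summand of $\Pi^*$ is residual. By (G4), its eigenvalues at any unramified place $u$ are bounded by $q_u^\theta$, for a fixed $\theta<\frac12$.

Consider the difference of the logarithms of the partial functions $L(s,\Pi^*\times\Pi_i^\vee)$ and $L(s,\Pi\times\Pi_i^\vee)$. Only places $u\mid v$ with $q_u\ge q_v^2$ contribute to it. For $s>1$ it is bounded by a multiple of $\sum_vq_v^{-2(1-\theta)}$, which converges. So $L(s,\Pi^*\times\Pi_i^\vee)$ has a pole at $s=1$. By (G4), each $\Pi_i$ is a summand of $\Pi^*$. The ranks of $\Pi$ and $\Pi^*$ are equal, so $\Pi^*=\Pi$.
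\end{proof}

\subsection{Global Character Identities}
Let $\Sigma$ be a finite set of places at which $\dE/\dF$ has completion $E/F$. Let $\dot\phi=\dot\phi_1\oplus\dots\oplus\dot\phi_r$ have dimension $2n$, with each $\dot\phi_i$ given by Lemma \ref{lem:parameters}. Assume that $\dot\phi$ is unramified at the nonsplit places outside $\Sigma$. Call a split finite place $v$ {\bf auxiliary} if the $\dot\phi_{i,v}$ are distinct irreducible representations of the Weil group. Assume that there is an auxiliary place $v_1$.

The base changes $\dot\phi_i'$ are then cuspidal and distinct. They are symplectic, because this is so above $v_1$ \cite[Thm.~1.4.2]{Ar}. Thus $\dot\phi'=\oplus\dot\phi'_i$ is a generic parameter over $\dE$.

For each $v\notin\Sigma$ fix a member $\pi_v$ of the packet of $\dot\phi_v$. If $v$ is split, put $\pi'_v=\pi_v^{\otimes d}$. If $v$ is not split, the packets of $\dot\phi_v$ and $\dot\phi'_v$ each consist of one irreducible principal series, by (L2). Let $\pi'_v$ be the second of these. Write $m(\cdot)$ for multiplicity in the discrete spectrum.

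\begin{proposition}\label{prop:identity}
For $w\in\Sigma$, let $f'_w$ and $f_w$ be matching functions. Assume one of the following.

{\rm (I)} We have $r=1$. At some $v_2\in\Sigma$ both functions have regular elliptic support, and their orbital integrals depend only on the polynomial. If $d$ is even, and $\nu$ is the quadratic character of $\Gal(E/F)$, then $f_{v_2}$ has trace zero on each member of the packet of $\dot\phi_{v_2}\otimes\nu$.

{\rm (II)} The degree $d$ is odd, the functions match strongly, and there is a second auxiliary place $v_2$.

Then
\[
\sum_\pi m(\pi)\prod_{w\in\Sigma}\tr\pi_w(f_w)=\sum_{\pi'}m(\pi')\,c(\pi')\prod_{w\in\Sigma}\tr\pi_w'^+(f'_w).
\]
Here $\pi$ runs over the members of the packet of $\dot\phi$, and $\pi'$ over the invariant members of the packet of $\dot\phi'$, which have the chosen components outside $\Sigma$. The $c(\pi')$ are $d$-th roots of unity which do not depend on the functions.
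\end{proposition}

\begin{proof}
Let $S$ be a finite set of places which contains $\Sigma$, $v_1$, $v_2$ and the real places. Take it so large that $\dot\phi$ is unramified, and Proposition \ref{prop:unit} applies, outside $S$. We choose the components at $v\in S\setminus\Sigma$.

Let $v\ne v_2$ be split. Choose $h$ which acts on $\pi_v$ as a projector of rank one, and kills the rest of the packet. At $v_1$ we take a matrix coefficient, as (L5) allows. Put $f'_v=h^{\otimes d}$ and $f_v=h*\dots*h$.

In case (II), the characters in the packet at $v_2$ are linearly independent on the regular elliptic set, by (L5) and (L6). Choose $f_{v_2}$ supported on that set, with trace $1$ on $\pi_{v_2}$ and trace $0$ on the other members. Put $f'_{v_2}=f_{v_2}\otimes h\otimes\dots\otimes h$, where $h$ is the idempotent of a small compact open subgroup. Lemma \ref{lem:split} applies at all these places.

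Let $v$ be nonsplit. Applying Lemma \ref{lem:induced} $n$ times gives $\chi^+_{\pi'_v}(y)=\chi_{\pi_v}(\gamma)$ when $P_y=P_\gamma$. By \eqref{eq:induced}, this is nonzero for $y=t\sigma$ and $\gamma=t^d$, where $t$ is regular, split and close to $1$. So Lemma \ref{lem:weyl} gives matching functions with $\tr\pi_v'^+(f'_v)=\tr\pi_v(f_v)=1$. They match strongly if $d$ is odd.

Outside $S$, use the unit elements at the nonsplit places. At the split places use $f_v'=h_v\otimes f_v^0\otimes\dots\otimes f_v^0$ and $f_v=h_v$, with $h_v$ spherical. Lemma \ref{lem:tf} gives $J'(f')=J(f)$. Decompose both sides by parameters, using (G1). Each is an absolutely convergent sum of characters of the algebra of the $h_v$. By linear independence \cite[Lemma 16.1.1]{JL}, we may keep only the parameters which agree with $\dot\phi$ at the split places outside $S$.

By Lemma \ref{lem:rigid}, the only such parameter over $\dE$ is $\dot\phi'$, and every such parameter over $\dF$ has base change $\dot\phi'$. The summands of the latter are therefore of the form $\dot\phi_i\otimes\nu_i$, with $\nu_i$ a character of $\Gal(\dE/\dF)$. They are self-dual, so $\dot\phi_i\otimes\nu_i^2=\dot\phi_i$. Since $\dot\phi'_i$ is cuspidal, $\nu_i^2=1$. For odd $d$ this leaves only $\dot\phi$. For even $d$ we are in case (I), and the remaining twist contributes zero at $v_2$.

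By (G1), the part of the spectrum with parameter $\dot\phi'$ is multiplicity free. Only its invariant constituents contribute to $J'$. On such a constituent $\pi'$, the natural action of $\sigma$ differs from the product of the local extensions by a $d$-th root of unity $c(\pi')$.
\end{proof}

\section{Local Character Identities}

\subsection{Arbitrary Degree}
For $f'$ with regular support, put
\[
\Xi_\phi(f')=\int_Y(f'e)(y)\,\Xi_\phi(P_y)\,dy .
\]
If $f$ has regular support and matches $f'$, then Lemma \ref{lem:weyl} gives
\begin{equation}\label{eq:xi}
\Xi_\phi(f')=\sum_\eta\eta(z)\tr\pi(\phi,\eta)(f).
\end{equation}

By Lemma \ref{lem:irreducible}, there is a symplectic representation $\phi_*$ of the Weil group of $F$, of dimension $2n$, whose restriction $\phi'_*$ to $E$ is irreducible. Fix one. The packet of $\phi'_*$ has two members $\pi'_+$ and $\pi'_-$, labelled by the value of their character at $z$. Both are invariant, by (L3). Fix their extensions.

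\begin{lemma}\label{lem:stable}
There are matching functions $f'_*$ and $f_*$ with regular elliptic support, whose orbital integrals depend only on the polynomial, such that $\tr\pi(\phi_*,\eta)(f_*)=\eta(z)$. If $d$ is even, we may also arrange that $\tr\pi(\phi_*\otimes\nu,\eta)(f_*)=0$ for both $\eta$.
\end{lemma}

\begin{proof}
Let $h$ be a locally constant function of compact support on the elliptic set of $\cP(F)$. By Lemma \ref{lem:weyl}, it is the orbital integral of a function $f'$ and of a function $f$. These match, because $|\cC'(P)|=|\cC(P)|$ for elliptic $P$.

The traces of $f$ on the representations in question depend linearly on $h$. So their possible values form a subspace of $\mathbb C^2$ or $\mathbb C^4$. The representations are supercuspidal. They are distinct, since the irreducibility of $\phi'_*$ implies that $\phi_*\otimes\nu\ne\phi_*$.

Let $h$ run through truncations of $\overline{\Xi}_{\phi_*}$ which exhaust the elliptic set. By (L6), the traces tend to the required values. A subspace is closed, so these values are attained.
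\end{proof}

Put $\alpha_\pm=\tr\pi'^+_\pm(f'_*)$. These two numbers are purely local.

\begin{lemma}\label{lem:power}
Let $\phi$ be a discrete parameter and $m\ge1$. There are a sign $\kappa_m$ and $2d$-th roots of unity $c_m(\eta'_1,\dots,\eta'_m)$ such that, for all $f'_1,\dots,f'_m$ with regular support,
\[
\prod_{i=1}^m\Xi_\phi(f'_i)=\sum_{\eta'_1,\dots,\eta'_m}c_m(\eta'_1,\dots,\eta'_m)\ \alpha_{\kappa_m\eta'_1(z)\cdots\eta'_m(z)}\prod_{i=1}^m\tr\pi(\phi',\eta'_i)^+(f'_i).
\]
The sum is over the invariant characters of $S_{\phi'}$.
\end{lemma}

\begin{proof}
Take $\dE/\dF$ and $\Sigma=\{w_0,\dots,w_m\}$ from Lemma \ref{lem:fields}, and choose a split finite place $v_1$. By Lemmas \ref{lem:parameters} and \ref{lem:irreducible}, there is a cuspidal $\dot\phi$ which is $\phi_*$ at $w_0$, is $\phi$ at $w_1,\dots,w_m$, and has $v_1$ as an auxiliary place. Apply case (I) of Proposition \ref{prop:identity}, with the functions $f'_*$ and $f_*$ at $v_2=w_0$.

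Both global component groups have order two, and their generators map to $z$ at every place. By (G1), the condition $m(\pi)=1$ says that $\eta_0(z)\eta_1(z)\cdots\eta_m(z)$ is a fixed sign. The trace of $f_*$ is $\eta_0(z)$. So \eqref{eq:xi} shows that the sum over $\pi$ is $\pm\prod_i\Xi_\phi(f'_i)$.

Likewise, $m(\pi')=1$ says that $\eta'_0(z)\eta_1'(z)\cdots\eta'_m(z)$ is a fixed sign $\kappa_m$. For given $\eta'_1,\dots,\eta'_m$, this selects exactly one of $\pi'_+$ and $\pi'_-$ at $w_0$.
\end{proof}

\begin{lemma}\label{lem:alpha}
The numbers $\alpha_+$ and $\alpha_-$ are roots of unity.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:power} with $\phi=\phi_*$. For $m=1$ it reads
\begin{equation}\label{eq:m1}
\Xi_{\phi_*}(f')=a_+\tr\pi'^+_+(f')+a_-\tr\pi'^+_-(f'),\qquad a_\epsilon=c_1(\epsilon)\,\alpha_{\kappa_1\epsilon}.
\end{equation}
Taking $f'=f'_*$ and using \eqref{eq:xi}, we get
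\begin{equation}\label{eq:two}
2=a_+\alpha_++a_-\alpha_- .
\end{equation}

Suppose that $\alpha_\epsilon\ne0$. By (L4), a lift of $-1$ acts on $\pi'_+$ and $\pi'_-$ by different scalars. So some linear combination $f'$ of $f'_*$ and its translate by that lift has trace $1$ on $\pi'^+_\epsilon$ and trace $0$ on $\pi'^+_{-\epsilon}$. It has regular support, and $\Xi_{\phi_*}(f')=a_\epsilon$. Putting $f'_1=\dots=f'_m=f'$ in Lemma \ref{lem:power} gives
\[
a_\epsilon^m=c_m(\epsilon,\dots,\epsilon)\,\alpha_{\kappa_m\epsilon^m}\qquad(m\ge1).
\]
The right-hand side takes only finitely many values. Hence $a_\epsilon$ is zero or a root of unity.

Suppose now that $\alpha_{-\epsilon}=0$ for some $\epsilon$. Then $a_\epsilon\alpha_\epsilon=2$ by \eqref{eq:two}, so $a_\epsilon$ is a root of unity. By \eqref{eq:m1}, $\alpha_{\kappa_1\epsilon}$ is one too, and it can only be $\alpha_\epsilon$. This contradicts $a_\epsilon\alpha_\epsilon=2$.

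So both $\alpha_\pm$ are nonzero. By \eqref{eq:m1}, both $a_\pm$ are nonzero. Hence the $a_\pm$ are roots of unity, and so are the $\alpha_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For discrete $\phi$, combine Lemma \ref{lem:alpha} with the case $m=1$ of Lemma \ref{lem:power}. The case $n=0$ is trivial.

In general write $\phi=\rho\oplus\phi_0\oplus\rho^\vee$, with $\phi_0$ discrete. Let $\tau$ have parameter $\rho$. The parameter of $\tau'$ is the restriction of $\rho$ \cite[Lemma VII.2.6]{HT}. Apply Lemma \ref{lem:induced} to the identity for $\phi_0$. Over $F$ we obtain $\Xi_\phi$, by (L2).

Over $E$, the representation $I(\tau',\pi(\phi_0',\eta_0'))$ is the multiplicity free sum of the $\pi(\phi',\eta')$ with $\eta'$ extending $\eta'_0$. Its twisted character is therefore a sum of twisted characters of its invariant summands. An invariant $\eta'$ restricts to an invariant $\eta'_0$. So each invariant member of the packet occurs exactly once.
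\end{proof}

\subsection{Odd Degree}
From now on $d$ is odd. A parameter has {\bf good parity} if all its irreducible summands are symplectic.

\begin{lemma}\label{lem:descent}
Restriction gives a bijection between the irreducible symplectic representations of the Weil--Deligne group of $F$ and the $\sigma$-orbits of such representations over $E$. The map $j:S_\phi\to S_{\phi'}$ is injective. If $\phi$ has good parity, then $\eta'\mapsto\eta'\circ j$ is a bijection from the invariant characters of $S_{\phi'}$ to the characters of $S_\phi$.
\end{lemma}

\begin{proof}
The extension is cyclic. So the restriction of an irreducible $\rho$ is the multiplicity free sum over one orbit. Every orbit occurs, and it determines $\rho$ up to a twist by a character of $\Gal(E/F)$.

Suppose that the orbit is stable under duality. It has odd cardinality, so one of its members is self-dual, and hence all of them are. Moreover $\rho^\vee=\rho\otimes\nu$ for some character $\nu$ of $\Gal(E/F)$. Write $\nu=\nu_1^2$. Then $\rho\otimes\nu_1$ is self-dual. If $\rho$ and a twist $\rho\otimes\nu$ are both self-dual, then $\rho\otimes\nu^2=\rho$, so $\rho\otimes\nu=\rho$. Thus the orbit has a unique self-dual descent. The invariant form on this descent is nondegenerate on each summand of its restriction, so the types agree.

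The map $j$ sends the basis element attached to $\rho$ to the sum of the basis elements in its orbit. The orbits are disjoint and have odd cardinality. This gives the remaining assertions.
\end{proof}

\begin{proposition}\label{prop:odd}
The assertions of Proposition {\rm A} hold. The sum has one term whenever $\phi$ has good parity.
\end{proposition}

\begin{proof}
First let $\phi=\phi_1\oplus\dots\oplus\phi_r$, where the $\phi_i$ are irreducible and symplectic, not necessarily distinct. Take $\dE/\dF$ and $\Sigma=\{w\}$ from Lemma \ref{lem:fields}. Choose split finite places $v_1$ and $v_2$. By Lemmas \ref{lem:parameters} and \ref{lem:irreducible}, there are $\dot\phi_i$ with $\dot\phi_{i,w}=\phi_i$ for which $v_1$ and $v_2$ are auxiliary.

The group $S_{\dot\phi}$ maps onto $S_\phi$, and it maps isomorphically onto the component group at $v_1$. So we can choose the $\pi_v$, for $v\ne w$, in such a way that $\pi(\phi,\eta)$ is the only component at $w$ which gives an automorphic representation.

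We have $\epsilon(\frac12,\dot\phi'_i)=\prod_\nu\epsilon(\frac12,\dot\phi_i\otimes\nu)$, where $\nu$ runs over the characters of the Galois group. The factors for $\nu$ and $\nu^{-1}$ cancel, so $\epsilon(\frac12,\dot\phi'_i)=\epsilon(\frac12,\dot\phi_i)$. Over $\dE$, the sign from each split place enters the condition in (G1) $d$ times, and $d$ is odd. So that condition is $\eta'\circ j=\eta$ at $w$.

By Lemma \ref{lem:descent}, exactly one invariant $\eta'$ satisfies it. Case (II) of Proposition \ref{prop:identity} gives
\[
\tr\pi(\phi,\eta)(f)=c\,\tr\pi(\phi',\eta')^+(f')
\]
for strongly matching functions. We absorb the $d$-th root of unity $c$ into the extension. Lemma \ref{lem:weyl} now gives the identity.

In general write $\phi=\rho\oplus\phi_0\oplus\rho^\vee$, where $\phi_0$ has good parity and $\rho$ has no symplectic irreducible summand. Then $S_\phi=S_{\phi_0}$ and $\pi(\phi,\eta)=I(\tau,\pi(\phi_0,\eta))$. Lemma \ref{lem:induced} and (L2) give the identity, as in the proof of Theorem \ref{thm:main}.

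By Lemma \ref{lem:descent}, restriction is a bijection from the discrete parameters over $F$ to the invariant discrete parameters over $E$. Together with (L3), this gives the assertion on discrete series.

Finally, let $\pi(\phi',\eta')$ be any invariant tempered representation. An orbit of nonsymplectic summands of $\phi'$ either differs from its dual orbit, or consists of orthogonal representations of even multiplicity. So $\phi'=\rho'\oplus\phi'_0\oplus\rho'^\vee$, where $\phi'_0$ has good parity, and $\rho'$ is invariant with no symplectic irreducible summand. Extend $\rho'$ to $\rho$, and descend $\phi'_0$ to $\phi_0$ by Lemma \ref{lem:descent}. Put $\phi=\rho\oplus\phi_0\oplus\rho^\vee$. Then $S_{\phi'}=S_{\phi'_0}$, so the sum attached to $\eta=\eta'\circ j$ has the single term $\eta'$.
\end{proof}

\subsection{The Weil Representation}
A Galois extension of odd degree has a self-dual normal basis \cite{BL}. Such a basis identifies $W'$ with $W^d$, so that $G(F)$ acts diagonally and $\sigma$ acts by a cyclic permutation. The map $\iota(\tilde g)=\tilde g^{\otimes d}$ embeds $\Mp^{(2)}(W)$ in $\Mp^{(2)}(W')$. It does not depend on the basis, because $\Mp^{(2)}(W)$ is perfect. The operator $\tilde\sigma$ of Lemma \ref{lem:split} is an even permutation, so it lies in $\Mp^{(2)}(W')$.

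Let $\tilde y\in\Mp^{(2)}(W')$ lie above a regular $y\in Y$. Then $\tilde y^d$ is conjugate under $G(E)$ to $\iota(\tilde\gamma)$, for a lift $\tilde\gamma$ of $\N y$. This lift is unique, since the class function $e$ separates the two possibilities. Put $\N\tilde y=\tilde\gamma$. The same definitions apply to the completions of a cyclic extension of totally real fields.

\begin{proposition}\label{prop:weil}
We have $\Theta_\omega(\tilde y)=\Theta_\omega(\N\tilde y)$.
\end{proposition}

\begin{proof}
By (W1), both sides have absolute value $|P_y(1)|^{-1/2}$. The ratio $r(y)=e(\tilde y)/e(\N\tilde y)$ does not depend on the lift, since $d$ is odd. It is locally constant. It equals $1$ in the following three cases.

(a) Let $y=g\sigma$ with $g\in G(F)$. Take $\tilde y=\tilde g^{\otimes d}\tilde\sigma$. Then $\tilde y^d=\iota(\tilde g^d)$, and $\Theta_\omega(\tilde y)=\Theta_\omega(\tilde g^d)$ by Lemma \ref{lem:split}.

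(b) Let $E$ be split. After conjugation, $\tilde y=(\tilde g\otimes1\otimes\dots\otimes1)\tilde\sigma$. Then $\tilde y^d=\iota(\tilde g)$, and Lemma \ref{lem:split} applies again.

(c) Let $y\in U'\sigma$, in the situation of Proposition \ref{prop:unit}, and let $\gamma=\N y$. It suffices to show that $\N s_{\Lambda'}(y)=s_\Lambda(\gamma)$. After conjugation, $s_{\Lambda'}(y)^d$ and $\iota(s_\Lambda(\gamma))$ lie above the same element, so they differ by a scalar. Each fixes the vector attached to some self-dual lattice in $W'$. By (W3), these two vectors are not orthogonal. The operators are unitary, so the scalar is $1$.

Take $\dE/\dF$ and $w$ from Lemma \ref{lem:fields}. Let $S\ni w$ be a finite set of places outside which Proposition \ref{prop:unit} applies. By strong approximation there is $\dot y\in G(\dE)\sigma$ which is close to $y$ at $w$, close to a regular element of type (a) at the other finite places of $S$, and in $U'_v\sigma$ outside $S$. The real places are split. Thus $r_v(\dot y)=1$ for all $v\ne w$.

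The $d$-th power of the canonical lift of $\dot y$ is conjugate under $G(\dE)$ to the canonical lift of $\N\dot y$ in $\Mp(W')(\A_{\dF})$. The latter is the image under $\iota$ of the canonical lift in $\Mp(W)(\A_{\dF})$, because $G(\dF)$ is perfect. So (W4) gives $\prod_vr_v(\dot y)=1$. Hence $r(y)=r_w(\dot y)=1$.
\end{proof}

\section{Global Classification}
Let $\dE/\dF$ be any cyclic extension of number fields of odd degree, and $\dot\phi$ a generic parameter with base change $\dot\phi'$. We say that $\pi(\dot\phi',\eta')$ is a {\bf lift} of $\pi(\dot\phi,\eta)$ if $\eta'_v\circ j=\eta_v$ for all $v$. Here $j$ maps to the product of the component groups at the places above $v$. At an inert place where $\dot\phi_v$ is tempered, this is the relation in Proposition A.

\begin{proposition}\label{prop:global}
The assertions of Proposition {\rm C} hold.
\end{proposition}

\begin{proof}
By (G5), the proof of Lemma \ref{lem:descent} applies to cuspidal representations of general linear groups. Only the comparison of types needs a change. If $\dot\phi_i$ is symplectic, then
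\[
L(s,\dot\phi_i',\wedge^2)=\prod_\nu L(s,\dot\phi_i\otimes\nu,\wedge^2)
\]
has a pole at $s=1$, since no factor vanishes there. So one summand of $\dot\phi'_i$ is symplectic, and hence all of them are. The symmetric square gives the same conclusion in the orthogonal case. Thus $\dot\phi\mapsto\dot\phi'$ is a bijection onto the invariant generic parameters.

The summands of $\dot\phi'_i$ are conjugate and odd in number. So each has root number $\epsilon(\frac12,\dot\phi'_i)=\epsilon(\frac12,\dot\phi_i)$. An invariant character of $S_{\dot\phi'}$ is determined by its pullback to $S_{\dot\phi}$. Therefore an invariant $\eta'$ satisfies the condition in (G1) if and only if $\eta'\circ j$ does. This proves the assertion on descent.

It remains to see that every $\eta_v$ equals $\eta'_v\circ j$ for some invariant $\eta'_v$. The map $j$ is injective, so $\eta_v$ has an extension. Let $\eta'_v$ be the product of the $d$ conjugates of this extension. Its pullback is $\eta_v^d=\eta_v$.
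\end{proof}

\begin{remark}
In degree two a discrete lift need not exist, as Waldspurger's case $n=1$ of (G1) shows \cite{Wa}. Let $\dot\phi$ be attached to the cusp form of weight $12$ and level one. It is the parameter of a cusp form of weight $13/2$. Over an imaginary quadratic field, $\dot\phi'$ has root number $-1$, and all its local component groups are trivial. So no discrete representation has parameter $\dot\phi'$.
\end{remark}

\appendix

\section{Parameters Which Stay Irreducible}

\begin{lemma}\label{lem:irreducible}
Let $E/F$ be a cyclic extension of $p$-adic fields, possibly trivial, and let $n\ge1$. There are infinitely many symplectic representations of the Weil group of $F$, of dimension $2n$, whose restriction to $E$ is irreducible.
\end{lemma}

\begin{proof}
For each prime $\ell$, a $p$-adic field has at least two extensions of degree $\ell$. At most one of them embeds in a given cyclic extension. Proceeding in steps of prime degree, we find $F\subset K_0\subset K$, with $[K_0:F]=n$ and $[K:K_0]=2$, such that $K\otimes E$ is a field. Choose a generator $\beta$ of $K/F$ with $\tr_{K/K_0}\beta=0$.

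Fix a small ideal $\mathfrak a$ of $\cO_K$. For each $i\geq0$ there is a unitary character $\theta_i$ of $K^\times$ which restricts on $K_0^\times$ to the quadratic character of $K/K_0$, and which satisfies
\[
\theta_i(\exp x)=\psi\big(\tr_{K/F}(p^{-i}\beta x)\big),\qquad x\in\mathfrak a .
\]
Indeed, both prescriptions are trivial on the intersection of the two subgroups. The representation induced from $\theta_i$ to $K_0$ has dimension two and determinant one. So the representation induced to $F$ is symplectic.

Let $M$ be a Galois extension of $F$ containing $KE$. Over $M$, the induced representation is a sum of characters indexed by the $F$-embeddings $\lambda:K\to M$. On a neighbourhood of $1$ which does not depend on $i$, these are
$\exp x\mapsto\psi(\tr_{M/F}(p^{-i}\lambda(\beta)x))$.
They are distinct for large $i$. The Weil group of $E$ permutes them transitively, so the restriction to $E$ is irreducible. The conductors grow with $i$.
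\end{proof}

\section{Selected Known Results}\label{app:known}

\subsection{The Weil character}
For the following facts see \cite[Chap.~2]{MWV}, \cite{Th} and \cite[\S\S2, 4]{Li1}. Let $V$ be a symplectic space over a local field of characteristic zero.

\smallskip\noindent
(W1) Where $\det(g-1)\ne0$, the character $\Theta_\omega$ is a continuous class function of absolute value $|\det(g-1)|^{-1/2}$. Its phase $e$ is locally constant on $\Mp^{(2)}(V)$.

\smallskip\noindent
(W2) Let $V=Z\oplus V_0\oplus Z^*$. The natural unitary action of $\GL(Z)$ in the mixed model identifies the Levi subgroup of $\Mp(V)$ with $\GL(Z)\times\Mp(V_0)$. We have $e(a,\tilde g_0)=e(\tilde g_0)$.

\smallskip\noindent
(W3) Let $p$ be odd, let $\psi$ have conductor $\cO_F$, and let $\Lambda$ be a self-dual lattice. The vectors fixed by $\Lambda$, as a subgroup of the Heisenberg group, form a line. An element $g$ which stabilizes $\Lambda$ has a unique lift $s_\Lambda(g)$ fixing this line pointwise, and the lift lies in $\Mp^{(2)}(V)$. If $\det(g-1)\neq0$, then
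\[
\Theta_\omega(s_\Lambda(g))=\sum_{v\in V/\Lambda,\ gv=v}\psi\big(\tfrac12\la gv,v\ra\big).
\]
The lines attached to two such lattices are not orthogonal. Indeed, the matrix coefficient of the first line is the characteristic function of its lattice, and this has nonzero average over the second lattice.

\smallskip\noindent
(W4) Over a number field, let $\tilde g$ be the canonical lift of a rational element $g$ with $\det(g-1)\ne0$. Then $\prod_ve(\tilde g_v)=1$.

\subsection{Local results}
Let $F$ be $p$-adic. A parameter is a symplectic representation $\phi$ of dimension $2n$ of the Weil--Deligne group. The group $S_\phi$ is the $\mathbb Z/2$-vector space with a basis indexed by the distinct symplectic irreducible summands of $\phi$. The correspondence $(\phi,\eta)\mapsto\pi(\phi,\eta)$ is transported from the odd orthogonal groups by the theta correspondence \cite{GS}. We normalize it as in \cite{Luo}. Tempered representations correspond to bounded parameters. The discrete series correspond to multiplicity free parameters of good parity.

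\smallskip\noindent
(L1) For tempered $\phi$, the function $\sum_\eta\eta(z)\chi_{\pi(\phi,\eta)}(\gamma)$ depends only on $P_\gamma$. This is the Main Theorem of \cite{Luo} for $s=-1$, where the transfer factor is $e$.

\smallskip\noindent
(L2) Let $\phi=\rho\oplus\phi_0\oplus\rho^\vee$ be tempered, and let $\tau$ have parameter $\rho$. Then $I(\tau,\pi(\phi_0,\eta_0))$ is the direct sum of the $\pi(\phi,\eta)$ with $\eta$ extending $\eta_0$. See \cite{GS}, \cite{AG}.

\smallskip\noindent
(L3) Over $E$, the conjugate of $\pi(\phi',\eta')$ by $\sigma$ corresponds to the conjugate of the pair $(\phi',\eta')$. This is transport of structure. The correspondence for the orthogonal groups is characterized by canonical character identities. The Weil representations for $\psi\circ\tr_{E/F}$ are $\sigma$-invariant, so the theta correspondence commutes with $\sigma$; compare \cite{CF}.

\smallskip\noindent
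(L4) Two members of a packet with different values of $\eta(z)$ have different central characters \cite[Thm.~1.4]{GS}.

\smallskip\noindent
(L5) If a discrete $\phi$ is trivial on $\SL(2)$, then its packet consists of supercuspidal representations. For the orthogonal groups see \cite{Mo}. The lift to $\Mp(W)$ is a first occurrence \cite[Thm.~4.1]{AG}, so it is supercuspidal \cite{Ku}.

\smallskip\noindent
(L6) Characters of $\Mp(W)$ are locally integrable, and locally constant on the regular set. The functions $\chi_\pi$, for supercuspidal $\pi$, are orthonormal on the elliptic classes, for the measure of Lemma \ref{lem:weyl}. These are results of Harish-Chandra; for covers see \cite{Li2}.

\subsection{Global results}
\
\smallskip

\noindent
(G1) \cite[\S1]{GI}. The genuine discrete spectrum is the direct sum of near equivalence classes indexed by the elliptic Arthur parameters. A generic parameter is a sum $\dot\phi=\oplus\dot\phi_i$ of distinct symplectic cuspidal representations. The group $S_{\dot\phi}$ has a basis $a_i$ indexed by the summands. The class of $\dot\phi$ is the multiplicity free sum of the $\otimes_v\pi(\dot\phi_v,\eta_v)$ such that $\prod_v\eta_v(a_i)=\epsilon(\frac12,\dot\phi_i)$ for all $i$.

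\smallskip\noindent
(G2) \cite[Thm.~5.13]{Shin}, \cite[Prop.~3.2]{ADSW}. Over a totally real field, let discrete series of the split group $\SO(2k+1)$ be given at finitely many finite places. They are the components of a cuspidal representation which is unramified at the other finite places. Its real components may be taken to be discrete series with sufficiently regular infinitesimal character.

\smallskip\noindent
(G3) \cite{Cl2}. A regular algebraic self-dual cuspidal representation of $\GL(N)$ over a totally real field is tempered at its unramified places.

\smallskip\noindent
(G4) The Hecke eigenvalues of a unitary cuspidal representation of $\GL(N)$ are bounded by $q^{1/2-1/(N^2+1)}$ \cite{LRS}. For two such representations, $L(s,\Pi_1\times\Pi_2^\vee)$ has a pole at $s=1$ if and only if $\Pi_1=\Pi_2$ \cite{JS}. The Rankin--Selberg, exterior square and symmetric square $L$-functions do not vanish at $s=1$ \cite{Sha}.

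\smallskip\noindent
(G5) \cite[Chap.~3]{AC}, \cite{He}. The cyclic base change of a cuspidal representation of $\GL(N)$ is the multiplicity free sum over one Galois orbit of cuspidal representations. Every orbit occurs, and it determines the representation up to a twist by a character of the Galois group. The base change is cuspidal if and only if no nontrivial such twist fixes the representation.

\end{document}
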